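\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Cp{\mathbb{C}_p}
\newcommand\BS{\Z^\N}
\newcommand\li{\ell^\infty}
\newcommand\MA{\mathrm{MA}_{\aleph_1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}

\title{Serre's renorming problem and the Baer-Specker group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every normed space over a complete non-Archimedean field $K$ has an equivalent norm with values in $|K|$. This solves Serre's renorming problem. A category argument on the Baer-Specker group shows that the answer is reversed for polar norms: if $K$ is not spherically complete, then every equivalent polar norm on $\li$ takes all non-negative real values. The same argument shows that the positive solution cannot be proved from the axiom of dependent choice alone. Finally, under Martin's axiom $\MA$, every normed space over $\Cp$ of density $\aleph_1$ is strongly polar. Hence it is consistent that Schikhof's question whether strongly polar spaces are of countable type has a negative answer.
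\end{abstract}
\maketitle

\section{Introduction}

Throughout, $K$ is a field which is complete for a non-trivial non-Archimedean absolute value, and $|K|=\{|\lambda|:\lambda\in K\}$. The group $|K^\times|$ is either discrete or dense in $(0,\infty)$. In the second case $K$ is {\em densely valued\/}; the main example is the field $\Cp$ of $p$-adic complex numbers. All norms and seminorms are assumed to satisfy the strong triangle inequality. A normed space is {\em spherically complete\/} if every decreasing sequence of its closed balls has a common point. Discretely valued fields are spherically complete, and $\Cp$ is not.

A seminorm $q$ on a $K$-vector space $E$ is {\em solid\/} if $q(E)\subseteq|K|$. Thus a norm is solid precisely when every non-zero vector is a multiple of a unit vector. The seminorm $q$ is {\em polar\/} if
$$
q(x)=\sup\{|f(x)|: f:E\to K \mbox{ is linear and } |f|\le q\}
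\quad\mbox{for all } x\in E.
$$
A normed space is {\em polar\/} if it has an equivalent polar norm. These are the spaces for which duality theory is usually developed \cite{Schikhof,PS}.

The {\em renorming problem\/}, commonly attributed to Serre \cite{Serre}, asks whether every normed space over $K$ has an equivalent solid norm; see \cite{vR,PS,Kubzdela} for background. For discretely valued $K$ it suffices to round the norm up to the next element of $|K|$. A space with an orthogonal base is handled by changing the lengths of the base vectors. This also covers spaces {\em of countable type\/}, that is, spaces with a dense subspace of countable dimension. Neither device applies to the space $\li$ of bounded sequences in $\Cp$, and to our knowledge the problem has remained open even for this space. We show that the answer is always positive (Theorem \ref{thm:solid}).

Ferrer, Hern\'andez and Shakhmatov \cite{FHS} proved that pointwise compact sets of homomorphisms from the Baer-Specker group $\BS$ to $\Z$ are finite. They use Specker's theorem \cite{Specker} to make each homomorphism continuous, and a category theorem to control the whole family near one point. A translation then gives uniform control on a tail of $\BS$. When $K$ is not spherically complete, $\li$ satisfies an analogue of Specker's theorem; see \cite{Mihara} for recent work on this analogy. We carry the argument of \cite{FHS} over to seminorms on $\li$, replacing compactness by the assumption that some real value is omitted (Theorem \ref{thm:Baire}). This settles the renorming problem within the class of polar norms, where the answer is positive exactly when $K$ is spherically complete or $|K|=[0,\infty)$ (Corollary \ref{cor:fields}). It also shows that the original problem has a negative answer in a model of $\mathrm{ZF}+\mathrm{DC}$ (Corollary \ref{cor:ZF}).

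The proof of Theorem \ref{thm:solid} does not rely on Theorem \ref{thm:Baire}, but the latter explains its shape. A solid norm cannot in general be assembled from $K$-valued functionals, so we use operators into spherically complete spaces instead. We combine them with weights decreasing to $1$. This way of turning a supremum into a maximum is borrowed from polyhedral renormings of real Banach spaces; see, for example, \cite{DFH}.

Schikhof \cite{Schikhof} calls a space {\em strongly polar\/} if all its continuous seminorms are polar (for densely valued $K$). This amounts to the Hahn-Banach theorem, up to a factor $1+\varepsilon$, for all such seminorms. He showed that spaces of countable type are strongly polar. Whether the converse holds when $K$ is not spherically complete is a long-standing question; see \cite{Schikhof} and \cite[Chapter 4]{PS}. We show that it fails over $\Cp$ under Martin's axiom $\MA$ (Corollary \ref{cor:Schikhof}). The proof follows the pattern of Shelah's use of this axiom in the Whitehead problem \cite{Shelah74}. This last result is only a consistency result: we do not know whether a counter-example exists in ZFC.

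\section{The space $\li$ and homomorphisms from the Baer-Specker group}

The norm of a linear map $T$ is the least constant $c$ such that $\|Tx\|\le c\|x\|$ for all $x$. We need three classical facts.

\begin{fact}[{\cite{Ingleton}, \cite[Chapter 4]{vR}}]
\label{fact:Ingleton}
\
\begin{itemize}
\item[(i)] Every normed space $D$ is a subspace of a spherically complete normed space $\check{D}$ such that for each non-zero $y\in\check{D}$ there is $d\in D$ with $\|y-d\|<\|y\|$. In particular, the norms of $D$ and $\check{D}$ take the same values.
\item[(ii)] A bounded linear map from a subspace of a normed space $E$ to a spherically complete space extends to $E$ with the same norm.
\end{itemize}
\end{fact}

\begin{fact}[{\cite[Chapter 3]{vR}}]
\label{fact:finite}
Let $F$ be a finite-dimensional normed space and let $\theta>1$. Then:
\begin{itemize}
\item[(i)] $F$ has a basis $z_1,\dots,z_n$ such that $\max_i\|\lambda_iz_i\|\le\theta\|\sum_i\lambda_iz_i\|$ for all $\lambda_i\in K$;
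\item[(ii)] every linear functional $f$ on a subspace of $F$ extends to a functional on $F$ of norm at most $\theta\|f\|$.
\end{itemize}
\end{fact}

We write $\N=\{1,2,\dots\}$, and $\li$ denotes the space of bounded functions $\N\to K$ with the supremum norm. The next fact is the analogue of Specker's theorem mentioned above.

\begin{fact}[{\cite[Chapter 4]{vR}}]
\label{fact:Specker}
If $K$ is not spherically complete, then every continuous linear functional on $\li$ has the form $x\mapsto\sum_i a_ix(i)$, where $a_i\in K$ and $a_i\to0$.
\end{fact}

For $m\in\N$, let
$$
O_m=\{x\in\li: x(i)=0\mbox{ whenever } i\le m\}.
$$
For a continuous seminorm $q$ on $\li$, put
\begin{equation}
\label{eq:b}
b_m(q)=\sup\{q(x)/\|x\|: 0\ne x\in O_m\},
\qquad
b(q)=\lim_{m\to\infty}b_m(q).
\end{equation}
The limit exists because the sequence is non-increasing. If $q$ is an equivalent norm, then $b(q)>0$.

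We give $\BS$ the product of the discrete topologies, so it is a Polish group. Call a sequence $v=(v_n)$ in $\li$ {\em admissible\/} if it is bounded and $v_n\in O_n$ for all $n$. Such a sequence defines a group homomorphism
$$
h_v:\BS\to\li,
\qquad
h_v(z)=\sum_{n\in\N} z(n)v_n,
$$
the sum being finite in each coordinate. Integers have absolute value at most $1$ in $K$, so
\begin{equation}
\label{eq:h}
\|h_v(z)\|\le\sup_n\|v_n\|,
\quad\mbox{and}\quad
h_v(z)\in O_m \ \mbox{ if } z(1)=\dots=z(m)=0.
\end{equation}
We say that a continuous seminorm $q$ on $\li$ is a {\em Baire seminorm\/} if the set $\{z\in\BS:q(h_v(z))\le t\}$ has the Baire property for every admissible $v$ and every $t>0$.

\begin{proposition}
\label{prop:polar}
If $K$ is not spherically complete, then every continuous polar seminorm on $\li$ is a Baire seminorm.
\end{proposition}
\begin{proof}
Let $q$ be such a seminorm and let $v$ be admissible. A linear functional $f$ with $|f|\le q$ is continuous, so it is given by a sequence $(a_i)$ as in Fact \ref{fact:Specker}. If $z,z'\in\BS$ agree in the first $m$ coordinates, then \eqref{eq:h} gives
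$$
|f(h_v(z))-f(h_v(z'))|\le\sup_{i>m}|a_i|\cdot\sup_n\|v_n\|.
$$
Hence $f\circ h_v$ is continuous. As $q$ is polar, $\{z:q(h_v(z))\le t\}$ is the intersection of the closed sets $\{z:|f(h_v(z))|\le t\}$, so it is closed.
\end{proof}

\section{Results}

The first theorem, together with rounding in the discretely valued case, solves the renorming problem.

\begin{theorem}
\label{thm:solid}
Let $K$ be densely valued, let $E$ be a normed space over $K$, and let $\varepsilon>0$. Then there is a solid norm $N$ on $E$ such that $\|x\|\le N(x)\le(1+\varepsilon)\|x\|$ for all $x\in E$.
\end{theorem}

Applying this to the quotient by the kernel of each continuous seminorm, we get

\begin{corollary}
The topology of every locally convex space over $K$ is generated by solid seminorms.
\end{corollary}

The second theorem shows that on $\li$ a norm as in Theorem \ref{thm:solid} must be irregular, unless $|K|=[0,\infty)$.

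\begin{theorem}
\label{thm:Baire}
Let $K$ be densely valued. A Baire seminorm $q$ on $\li$ with $b(q)>0$ takes every non-negative real value.
\end{theorem}

\begin{corollary}
\label{cor:operators}
Suppose that $K$ is not spherically complete. Let $F$ be a normed space whose norm is polar and omits some positive real value. Then every bounded linear map $T:\li\to F$ is a norm limit of bounded maps of finite rank. Moreover, no subspace of $F$ is linearly homeomorphic to $\li$.
\end{corollary}
\begin{proof}
The seminorm $q(x)=\|Tx\|$ is continuous and polar, and it omits a positive value. By Proposition \ref{prop:polar} and Theorem \ref{thm:Baire}, $b(q)=0$. In particular, $T$ is not a homeomorphic embedding. If $P_m$ is the projection of $\li$ onto the first $m$ coordinates, then $\|T-TP_m\|\le b_m(q)\to0$.
\end{proof}

We can now describe the fields over which the renorming can be done without losing polarity.

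\begin{corollary}
\label{cor:fields}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] every polar normed space over $K$ has an equivalent norm which is both polar and solid;
\item[(ii)] $\li$ has such a norm;
\item[(iii)] $K$ is spherically complete or $|K|=[0,\infty)$.
\end{itemize}
\end{corollary}
\begin{proof}
The supremum norm is polar, so (i) implies (ii). Corollary \ref{cor:operators} shows that (ii) implies (iii).

Assume (iii). If $|K|=[0,\infty)$, then every norm is solid and (i) holds. Let $K$ be spherically complete. Any normed space $E$ has an equivalent solid norm $N$, by Theorem \ref{thm:solid} or by rounding. For $0\ne x\in E$, choose $\lambda\in K$ with $|\lambda|=N(x)$. By Fact \ref{fact:Ingleton}~(ii), the functional $\mu x\mapsto\mu\lambda$ extends to a functional $f$ on $E$ with $|f|\le N$. Thus $N$ is polar.
\end{proof}

The proof of Theorem \ref{thm:solid} uses Zorn's lemma. The axiom DC of dependent choice would not be enough.

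\begin{corollary}
\label{cor:ZF}
If $\mathrm{ZF}$ is consistent, then so is $\mathrm{ZF}+\mathrm{DC}+{}$``the space $\li$ over $\Cp$ has no equivalent solid norm''.
\end{corollary}
\begin{proof}
Shelah \cite{Shelah84} proved that if ZF is consistent, then so is $\mathrm{ZF}+\mathrm{DC}+{}$``every subset of $\BS$ has the Baire property''. In this theory every equivalent norm on $\li$ is a Baire seminorm. The proof of Theorem \ref{thm:Baire} uses no choice beyond DC, so every such norm takes all non-negative values. Since $|\Cp|$ is countable, none of them is solid.
\end{proof}

Over $\Cp$, the counter-example $\li$ of Corollary \ref{cor:fields} has the cardinality of the continuum. Our third theorem shows that one cannot find a counter-example of density $\aleph_1$ in ZFC. Recall that $\MA$ is the following statement: for any $\aleph_1$ dense subsets of a non-empty partially ordered set without uncountable antichains, there is a filter meeting all of them. It is consistent with ZFC \cite{Kunen}.

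\begin{theorem}
\label{thm:MA}
Assume $\MA$. Let $K$ be separable and densely valued. Then every normed space over $K$ of density at most $\aleph_1$ is strongly polar.
\end{theorem}

Let $c_0(\omega_1)$ be the completion, in the supremum norm, of the space of finitely supported functions $\omega_1\to K$. Its elements have countable supports, so it is not of countable type. This gives a consistent negative answer to Schikhof's question.

\begin{corollary}
\label{cor:Schikhof}
Under $\MA$, the Banach space $c_0(\omega_1)$ over $\Cp$ is strongly polar and is not of countable type.
\end{corollary}

\begin{corollary}
Each of the following statements about spaces over $\Cp$ is independent of $\mathrm{ZFC}$:
\begin{itemize}
\item[(i)] every polar normed space of density at most $\aleph_1$ has an equivalent norm which is both polar and solid;
\item[(ii)] $c_0(\omega_1)$ is strongly polar.
\end{itemize}
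\end{corollary}
\begin{proof}
Under $\MA$, both statements follow from Theorems \ref{thm:solid} and \ref{thm:MA}.

Assume the continuum hypothesis. Then $\li$ has cardinality $\aleph_1$, so (i) fails by Corollary \ref{cor:fields}. Mapping the standard unit vectors onto the unit ball of $\li$, we obtain a bounded linear surjection $T:c_0(\omega_1)\to\li$. Let $N$ be an equivalent solid norm on $\li$. It is not polar, by Corollary \ref{cor:fields}. Every linear functional $f$ with $|f|\le N\circ T$ factors through $T$, so the continuous seminorm $N\circ T$ is not polar either. Thus (ii) fails.
\end{proof}

\section{Proof of Theorem \ref{thm:solid}}

We may assume that $E\ne\{0\}$. A family $\{e_i:i\in I\}$ of non-zero vectors is {\em orthogonal\/} if $\|\sum_i\lambda_ie_i\|=\max_i\|\lambda_ie_i\|$ for all finite linear combinations. By Zorn's lemma, fix a maximal orthogonal family $\{e_i:i\in I\}$ in $E$, and let $D$ be its linear span.

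\begin{claim}
\label{claim:immediate}
For every non-zero $x\in E$, there is $d\in D$ such that $\|x-d\|<\|x\|$.
\end{claim}
\begin{proof}
Suppose not. Then $x\notin D$, and $\|\lambda x+d\|\ge\|\lambda x\|$ for all $\lambda\in K$ and $d\in D$. It follows that
$$
\|d\|\le\max\{\|\lambda x+d\|,\|\lambda x\|\}=\|\lambda x+d\|.
$$
Hence $\|\lambda x+d\|=\max\{\|\lambda x\|,\|d\|\}$. So $x$ can be added to our orthogonal family, contrary to its maximality.
\end{proof}

\begin{claim}
\label{claim:seminorm}
For every $t>1$, there is a solid seminorm $q$ on $E$ such that $q(x)\le\|x\|$ for all $x\in E$, and $tq(d)>\|d\|$ for all non-zero $d\in D$.
\end{claim}
\begin{proof}
Since $K$ is densely valued, we can choose $r_i\in|K|$ with $\|e_i\|/t<r_i\le\|e_i\|$ for each $i\in I$. Let $F$ be the vector space $D$ with the solid norm
$$
\Bigl\|\sum_i\lambda_ie_i\Bigr\|_F=\max_i|\lambda_i|r_i.
$$
The sums are finite, so $\|d\|/t<\|d\|_F\le\|d\|$ for every non-zero $d\in D$. By Fact \ref{fact:Ingleton}~(i), $F$ is a subspace of a spherically complete space $\check F$ whose norm is also solid. By Fact \ref{fact:Ingleton}~(ii), the identity map from $(D,\|\cdot\|)$ to $F$ extends to a linear map $T:E\to\check F$ of norm at most $1$. Put $q(x)=\|Tx\|_{\check F}$.
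\end{proof}

Choose $t_n\in|K|$ such that $1+\varepsilon\ge t_1>t_2>\cdots$ and $t_n\to1$. Let $q_n$ be the seminorm given by Claim \ref{claim:seminorm} for $t=t_n$, and define
\begin{equation}
\label{eq:N}
N(x)=\sup_{n\in\N}t_nq_n(x)\quad\mbox{for } x\in E.
\end{equation}
Then $N$ is a seminorm and $N(x)\le(1+\varepsilon)\|x\|$ for all $x\in E$.

\begin{claim}
\label{claim:strict}
$N(x)>\|x\|$ for every non-zero $x\in E$.
\end{claim}
\begin{proof}
Take $d$ from Claim \ref{claim:immediate}, and note that $\|d\|=\|x\|$. Since $t_n\to1$, there is $n$ with $t_n\|x-d\|<\|x\|$. For this $n$,
$$
t_nq_n(x-d)<\|x\|=\|d\|<t_nq_n(d).
$$
The strong triangle inequality now gives $q_n(x)=q_n(d)$. Therefore $N(x)\ge t_nq_n(d)>\|x\|$.
\end{proof}

\begin{claim}
\label{claim:attained}
$N$ is solid.
\end{claim}
\begin{proof}
Let $x\ne0$. By Claim \ref{claim:strict}, there is $m$ with $t_m\|x\|<N(x)$. For all $n\ge m$ we have $t_nq_n(x)\le t_m\|x\|$. Hence the supremum in \eqref{eq:N} is attained at some $n<m$. Both $t_n$ and $q_n(x)$ lie in $|K|$, and so does their product $N(x)$.
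\end{proof}

Claims \ref{claim:strict} and \ref{claim:attained} show that $N$ is the required norm.

\section{Proof of Theorem \ref{thm:Baire}}

Write $b_m=b_m(q)$ and $b=b(q)$, and fix $s>0$. We shall find an admissible sequence $v$ such that $q(h_v(z))=s$ for a comeagre set of $z\in\BS$.

\begin{claim}
\label{claim:sequence}
There is an admissible sequence $v=(v_n)$ such that $\|v_n\|\le s/b$ and $q(v_n)\le s$ for all $n$, and $q(v_n)\to s$.
\end{claim}
\begin{proof}
By \eqref{eq:b}, we can choose non-zero $u_n\in O_n$ with $b_n-1/n<q(u_n)/\|u_n\|\le b_n$. Let $M_n=\max\{q(u_n),b\|u_n\|\}$. Since $b_n\to b>0$, we have $q(u_n)/M_n\to1$. As $K$ is densely valued, there are $\lambda_n\in K$ with $s(1-1/n)<|\lambda_n|M_n\le s$. The vectors $v_n=\lambda_nu_n$ have the required properties.
\end{proof}

Fix such a sequence $v$.

\begin{claim}
\label{claim:upper}
$q(h_v(z))\le s$ for every $z\in\BS$.
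\end{claim}
\begin{proof}
Let $m\in\N$. By \eqref{eq:h}, we have $h_v(z)=\sum_{n\le m}z(n)v_n+w$, where $w\in O_m$ and $\|w\|\le s/b$. Hence $q(h_v(z))\le\max\{s,b_ms/b\}$. Now let $m\to\infty$.
\end{proof}

The next claim is the counterpart of the passage from one good point to a whole tail in \cite{FHS}. The sets involved here are subgroups, so Pettis' theorem can take the place of Namioka's theorem used there.

\begin{claim}
\label{claim:meagre}
If $0<t<s$, then the set $H_t=\{z\in\BS:q(h_v(z))\le t\}$ is meagre.
\end{claim}
\begin{proof}
By the strong triangle inequality, $H_t$ is a subgroup of $\BS$. It has the Baire property because $q$ is a Baire seminorm. Pettis' theorem \cite[Theorem 9.9]{Kechris} says that if a subset $A$ of a Polish abelian group is non-meagre and has the Baire property, then $A-A$ is a neighbourhood of $0$.

Suppose that $H_t$ is not meagre. Then $H_t=H_t-H_t$ contains, for some $m$, every $z$ whose first $m$ coordinates vanish. Taking for $z$ the characteristic function of $\{n\}$, we get $q(v_n)\le t$ for all $n>m$. This contradicts Claim \ref{claim:sequence}.
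\end{proof}

\begin{claim}
$q$ takes the value $s$.
\end{claim}
\begin{proof}
By Claim \ref{claim:meagre} and the Baire category theorem, some $z\in\BS$ lies outside $H_t$ for every rational $t\in(0,s)$. Then $q(h_v(z))\ge s$, and equality holds by Claim \ref{claim:upper}.
\end{proof}

\section{Proof of Theorem \ref{thm:MA}}

Let $q$ be a continuous seminorm on a normed space of density at most $\aleph_1$. The quotient by the kernel of $q$, normed by $q$, again has density at most $\aleph_1$. So it suffices to show that the norm of any space $E$ of density at most $\aleph_1$ is polar.

Fix a non-zero $x_0\in E$ and a real number $c>1/\|x_0\|$. Enumerate a dense subset of $E$ in order type at most $\omega_1$, starting with $x_0$, and discard each vector lying in the closed span of its predecessors. This leaves a sequence $\{x_\alpha:\alpha<\gamma\}$ with dense span, where $\gamma\le\omega_1$. For $a\subseteq\gamma$, let $E_a$ be the linear span of $\{x_\alpha:\alpha\in a\}$. Identifying an ordinal with the set of its predecessors, we have
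\begin{equation}
\label{eq:separated}
x_\alpha\notin\overline{E_\alpha}\quad\mbox{for all }\alpha<\gamma.
\end{equation}
In particular, the vectors $x_\alpha$ are linearly independent.

Let $k$ be a countable dense subfield of $K$. A function $s:a\to k$, where $a\subseteq\gamma$ is finite, determines a linear functional $f_s$ on $E_a$ by $f_s(x_\alpha)=s(\alpha)$. Let $\mathbb P$ be the set of all such functions satisfying $0\in\dom s$, $s(0)=1$ and $\|f_s\|<c$, ordered by reverse inclusion. It is non-empty by the choice of $c$.

\begin{claim}
\label{claim:dense}
Let $s\in\mathbb P$ and $\|f_s\|<c'\le c$, and let $a\subseteq\gamma$ be finite. Then $s$ has an extension $s'\in\mathbb P$ with $\dom s'=a\cup\dom s$ and $\|f_{s'}\|<c'$.
\end{claim}
\begin{proof}
By Fact \ref{fact:finite}~(ii), $f_s$ extends to a functional of norm less than $c'$ on $E_{a\cup\dom s}$. The coordinate functionals of this finite-dimensional space are bounded. Therefore the values at $x_\alpha$ for $\alpha\in a\setminus\dom s$ can be replaced by nearby elements of $k$ while keeping the norm below $c'$.
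\end{proof}

\begin{claim}
\label{claim:complement}
Let $\xi<\gamma$ and $\theta>1$, and let $a\subseteq\gamma$ be finite. Then there are a finite set $r$ with $a\cap\xi\subseteq r\subseteq\xi$ and a subspace $H$ such that $E_{a\cup r}=E_r+H$ and
\begin{equation}
\label{eq:H}
\|h\|\le\theta^2\dist(h,E_\xi)\quad\mbox{for all }h\in H.
\end{equation}
\end{claim}
\begin{proof}
If $a\subseteq\xi$, take $r=a$ and $H=\{0\}$. Otherwise, let $z\in E_{a\setminus\xi}$ be non-zero, and let $\alpha\ge\xi$ be the largest index occurring in $z$. By \eqref{eq:separated}, $z\notin\overline{E_\alpha}$, and so $z\notin\overline{E_\xi}$. Thus $\dist(\cdot,E_\xi)$ is a norm on $E_{a\setminus\xi}$.

Let $z_1,\dots,z_n$ be a basis given by Fact \ref{fact:finite}~(i) for this norm. Choose $y_i\in E_\xi$ with $\|z_i-y_i\|\le\theta\dist(z_i,E_\xi)$, and let $H$ be the span of the vectors $z_i-y_i$. For $h=\sum_i\lambda_i(z_i-y_i)$, we get
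$$
\|h\|\le\theta\max_i\dist(\lambda_iz_i,E_\xi)
\le\theta^2\dist\Bigl(\sum_i\lambda_iz_i,E_\xi\Bigr)=\theta^2\dist(h,E_\xi).
$$
Finally, take any finite $r$ with $a\cap\xi\subseteq r\subseteq\xi$ and $y_1,\dots,y_n\in E_r$.
\end{proof}

\begin{claim}
\label{claim:ccc}
$\mathbb P$ has no uncountable antichains.
\end{claim}
\begin{proof}
If $\gamma<\omega_1$, then $\mathbb P$ is countable. Let $\gamma=\omega_1$, and let $A\subseteq\mathbb P$ be uncountable. For some $\theta>1$, uncountably many $s\in A$ satisfy $\|f_s\|<c/\theta^2$. Among these, choose distinct elements $s_\xi$ indexed by the countable limit ordinals $\xi>0$.

Apply Claim \ref{claim:complement} to $\xi$ and $\dom s_\xi$ to get $r_\xi$ and $H_\xi$. By Claim \ref{claim:dense}, $s_\xi$ has an extension $s'_\xi$ with domain $r_\xi\cup\dom s_\xi$ and $\|f_{s'_\xi}\|<c/\theta^2$. Note that $\xi\cap\dom s'_\xi=r_\xi$.

By the pressing down lemma, $\max r_\xi$ is constant on an uncountable set. There are only countably many finite partial functions from a countable ordinal to $k$, so $s'_\xi\restriction r_\xi$ is the same for uncountably many $\xi$. Choose two such ordinals $\zeta<\xi$ with $a=\dom s'_\zeta\subseteq\xi$.

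Then $s=s'_\zeta\cup s'_\xi$ is a function, and $E_{\dom s}=E_a+H_\xi$ because $r_\xi\subseteq a$. Let $x=y+h$, where $y\in E_a$ and $h\in H_\xi$. Since $E_a\subseteq E_\xi$, inequality \eqref{eq:H} gives $\|h\|\le\theta^2\|x\|$, and hence also $\|y\|\le\theta^2\|x\|$. Consequently,
$$
|f_s(x)|\le\max\{|f_{s'_\zeta}(y)|,|f_{s'_\xi}(h)|\}
\le\theta^2\max\{\|f_{s'_\zeta}\|,\|f_{s'_\xi}\|\}\,\|x\|.
$$
So $\|f_s\|<c$, and $s\in\mathbb P$ is a common extension of $s_\zeta$ and $s_\xi$.
\end{proof}

\begin{claim}
The norm of $E$ is polar.
\end{claim}
\begin{proof}
By Claim \ref{claim:dense}, the set $\{s\in\mathbb P:\alpha\in\dom s\}$ is dense for each $\alpha<\gamma$. By Claim \ref{claim:ccc} and $\MA$, some filter meets all these sets. The functionals $f_s$, for $s$ in this filter, combine to a linear functional on $E_\gamma$ of norm at most $c$. It extends by continuity to a functional $f$ on $E$ with $f(x_0)=1$ and $\|f\|\le c$.

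If $\lambda\in K$ and $|\lambda|\le1/c$, then $\|\lambda f\|\le1$ and $|\lambda f(x_0)|=|\lambda|$. Since $K$ is densely valued and $c>1/\|x_0\|$ was arbitrary, $\|x_0\|$ is the supremum of $|g(x_0)|$ over all linear functionals $g$ with $\|g\|\le1$. This holds for every non-zero $x_0\in E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DFH} R.~Deville, V.~Fonf, P.~H\'ajek, {\em Analytic and polyhedral approximation of convex bodies in separable polyhedral Banach spaces\/}, Israel J. Math. 105 (1998), 139--154.

\bibitem{FHS} M.~V.~Ferrer, S.~Hern\'andez, D.~Shakhmatov, {\em A countable free closed non-reflexive subgroup of $\Z^{\mathfrak c}$\/}, Proc. Amer. Math. Soc. 145 (2017), 3599--3605.

\bibitem{Ingleton} A.~W.~Ingleton, {\em The Hahn-Banach theorem for non-Archimedean valued fields\/}, Proc. Cambridge Philos. Soc. 48 (1952), 41--45.

\bibitem{Kechris} A.~S.~Kechris, {\em Classical Descriptive Set Theory\/}, Springer, New York, 1995.

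\bibitem{Kubzdela} A.~Kubzdela, {\em Selected Topics in Non-Archimedean Banach Spaces\/}, Lecture Notes in Nonlinear Analysis, Toru\'n, 2018.

\bibitem{Kunen} K.~Kunen, {\em Set Theory. An Introduction to Independence Proofs\/}, North-Holland, Amsterdam, 1980.

\bibitem{Mihara} T.~Mihara, {\em Non-Archimedean analogue of Chase's lemma\/}, preprint (2026), arXiv:2603.29930.

\bibitem{PS} C.~Perez-Garcia, W.~H.~Schikhof, {\em Locally Convex Spaces over Non-Archimedean Valued Fields\/}, Cambridge University Press, Cambridge, 2010.

\bibitem{vR} A.~C.~M.~van Rooij, {\em Non-Archimedean Functional Analysis\/}, Marcel Dekker, New York, 1978.

\bibitem{Schikhof} W.~H.~Schikhof, {\em Locally convex spaces over nonspherically complete valued fields I, II\/}, Bull. Soc. Math. Belg. S\'er. B 38 (1986), 187--224.

\bibitem{Serre} J.-P.~Serre, {\em Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques\/}, Publ. Math. Inst. Hautes \'Etudes Sci. 12 (1962), 69--85.

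\bibitem{Shelah74} S.~Shelah, {\em Infinite abelian groups, Whitehead problem and some constructions\/}, Israel J. Math. 18 (1974), 243--256.

\bibitem{Shelah84} S.~Shelah, {\em Can you take Solovay's inaccessible away?\/}, Israel J. Math. 48 (1984), 1--47.

\bibitem{Specker} E.~Specker, {\em Additive Gruppen von Folgen ganzer Zahlen\/}, Portugaliae Math. 9 (1950), 131--140.

\end{thebibliography}

\end{document}
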